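\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{preview}[2]{\par\medskip\noindent\textbf{#1~\ref{#2}.}\ \itshape}{\par\medskip}
\numberwithin{equation}{section}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand{\bw}{\mathsf{bw}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{Approximating branch-width of rational matroids\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
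\maketitle

\begin{abstract}
For a matroid $M$ given by a matrix over the rationals and an integer $k\ge1$, we give a deterministic algorithm that finds a branch-decomposition of $M$ of width $k\cdot 2^{O(\sqrt{\log 2k})}=k^{1+o(1)}$ or decides that the branch-width of $M$ exceeds $k$. Its running time is polynomial in the length of the input, however large $k$ is. Earlier algorithms with a comparable guarantee have running times at least exponential in $k$. The result extends to subspace arrangements and to every fixed number field. If the matrix is in standard form, with $n$ columns and integer entries of absolute value at most $\Delta$, then we obtain the approximation ratio $O(\log^2 n\log(n\Delta))$.

As corollaries, the $\Q$-rank-width of a graph can be approximated within a factor $O(\log^3 n)$ in polynomial time, and for a graph of clique-width $k$ a rank-decomposition of width $k^{1+o(1)}$ can be found in polynomial time. The proofs use operator scaling to construct weighted graphs whose cuts bound matroid connectivity from below.
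\end{abstract}

\section{Introduction}\label{sec:intro}

A matroid $M$ consists of a finite ground set $E$ and a rank function $r$ on the subsets of $E$. A matrix $A$ over a field $\mathbb F$ defines a matroid $M(A)$, in which $E$ indexes the columns and $r(X)$ is the dimension of the span of the columns in $X$. We call a matroid \emph{represented} over $\mathbb F$ when such a matrix is supplied as the input.

The \emph{connectivity function} $\lambda_M(X)=r(X)+r(E\setminus X)-r(E)$ measures how strongly $X$ interacts with its complement. A \emph{branch-decomposition} splits $E$ repeatedly into two pieces until only single elements are left, and its \emph{width} is the largest value of $\lambda_M$ on a piece. The smallest possible width is the \emph{branch-width} of $M$, a notion due to Robertson and Seymour~\cite{RS}. Computing it is NP-hard already for graphic matroids~\cite{HM,MT}.

Branch-width plays the role for matroids that tree-width plays for graphs. For tree-width, there are two classical ways around NP-hardness.
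\begin{enumerate}[label=\rm(\alph*)]
\item If the tree-width $k$ is fixed, then an optimal decomposition can be found in linear time, as shown by Bodlaender~\cite{Bod}.
\item If $k$ is unrestricted, then a decomposition of width $O(k\sqrt{\log k})$ can be found in polynomial time, as shown by Feige, Hajiaghayi, and Lee~\cite{FHL}.
\end{enumerate}
For matroids, the two directions have fared very differently.
\begin{enumerate}[label=\rm(\Alph*)]
\item The case of fixed $k$ is well understood. Over a finite field, the cubic algorithms of Hlin\v{e}n\'y and Oum~\cite{HO} and Jeong, Kim, and Oum~\cite{JKO} were recently improved to matrix multiplication time by Choi, Korhonen, and Oum~\cite{CKO}. Given a rank oracle, Oum and Seymour~\cite{OS} find a decomposition of width $O(k)$ in time $2^{O(k)}n^{O(1)}$, and Korhonen and Oum~\cite{KO} find an optimal one in time $2^{O(k^2)}n^{O(1)}$.
\item For unrestricted $k$, we know of no earlier polynomial-time algorithm with a subpolynomial approximation ratio for the matroids represented over any one field. The generic tool is the algorithm of Svitkina and Fleischer~\cite{SF}, which approximates sparsest cuts of a submodular function on $n$ elements within a factor $O(\sqrt{n/\log n})$. They also proved that this factor is optimal in the oracle model, even for symmetric functions. Polylogarithmic ratios for cut problems are known for polymatroidal networks and hypergraphs~\cite{CKRV,COT}, but there the function is built on a graph or hypergraph that is part of the input.
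\end{enumerate}
This paper supplies an analog of (b) for matroids represented over the rationals. Polynomial time always refers to the number of bit operations, and $\log$ denotes the logarithm to base $2$.

\subsection{Branch-width with arbitrary rational matrices}

Our main theorem places no restriction on the entries of the matrix. We prove it for \emph{subspace arrangements}, in which each element is a subspace instead of a vector.

\begin{preview}{Theorem}{thm:main}
There is an absolute constant $c$ with the following property. Given an arrangement of at least two subspaces of $\Q^h$ and an integer $k\ge1$, in deterministic polynomial time we can find a branch-decomposition of width at most $k\cdot2^{c\sqrt{\log 2k}}$ or decide that the branch-width exceeds $k$. In particular, this holds for matroids represented over $\Q$.
\end{preview}

The degree of the polynomial does not depend on $k$. Trying $k=1,2,\ldots$ in turn therefore gives a decomposition of width $\bw(M)^{1+o(1)}$, where $\bw(M)$ is the branch-width of $M$. (If $\bw(M)=0$, then every decomposition has width $0$.) The theorem extends to every fixed number field and, with randomization, to matrices of integer polynomials; see Corollary~\ref{cor:fields}.

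\subsection{Branch-width with small integer entries}

A \emph{standard representation} is a matrix of the form $(I\mid A)$. Choi, Korhonen, and Oum~\cite{CKO} treated standard representations over infinite fields that have a bounded number of distinct entries. For fixed $k$ their algorithm takes quadratic time, and its bound on the width is doubly exponential in $k$. When the entries are small integers, we obtain a polylogarithmic ratio in polynomial time. The theorem allows the elements to be grouped into parts that must be kept together.

\begin{preview}{Theorem}{thm:small}
Let $(I\mid A)$ be an integer matrix with $n$ columns and entries of absolute value at most $\Delta\ge1$, and let $\mathcal P$ be a partition of its columns into at least two parts. Given an integer $k\ge1$, in deterministic polynomial time we can find a branch-decomposition of $(M(I\mid A),\mathcal P)$ of width $O(k\log^2n\log(n\Delta))$ or decide that its branch-width exceeds $k$.
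\end{preview}

\subsection{Main idea}

Algorithms for tree-width relax a cut to a metric and charge for the lengths of the edges. A matroid has no edges, so we construct them. Give the column vectors positive weights and change coordinates so that the weighted vectors $b_v$ satisfy $\sum_v b_vb_v^T=I$. Join $u$ and $v$ by an edge of weight $\langle b_u,b_v\rangle^2$. In this \emph{overlap graph}, the cut defined by any set $X$ has weight at most $\lambda_M(X)$. Each overlap graph thus yields a linear inequality satisfied by all cuts of low connectivity.

We use these inequalities in the ellipsoid method. Given a metric under which two sets $R$ and $C$ are far apart, we must either separate $R$ from $C$ by a cut of low connectivity or find an inequality that the metric violates. For small integer entries, suitable weights always give such an inequality. We find them by comparing a log-determinant with its piecewise linear approximation.

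For arbitrary entries this comparison is too weak. Instead, we group nearby elements into clusters and rescale each cluster by a matrix. The inequality survives, with an error term that counts the elements separated from the centers of their clusters. The scaling can be chosen so that the edges at a cluster either lead toward $C$ or are spread over many other clusters. If the metric satisfies the inequality, then we can reduce the number of clusters by a factor $2^t$, while their total cost grows by a constant factor and an additive $O(2^tk)$. With $t\approx\sqrt{\log\abs R}$, no cluster is left after $t$ rounds, and this forces $R$ to be close to $C$.

Several ingredients are borrowed. The recursion that builds the decomposition is that of Oum and Seymour~\cite{OS}, and the rounding of metrics uses the region growing of Leighton and Rao~\cite{LR}. The normalization of vectors and subspaces goes back to Barthe~\cite{Barthe} and Forster~\cite{Forster}. Our scaling procedure is a variant of operator scaling as analyzed by Garg, Gurvits, Oliveira, and Wigderson~\cite{GGOW}. Hardt and Moitra~\cite{HarM} connected this normalization with finding subspaces that contain many of the vectors. Graphs of squared inner products appear in the theory of determinantal measures~\cite{Lyons} and in the analysis of scaling algorithms~\cite{KLR}. The rule for merging clusters is the filtering step from $k$-median algorithms~\cite{LV,CGTS}. The main new steps are the inequality for clusters (Proposition~\ref{prop:overlap}) and the two ways of finding a violated inequality (Propositions~\ref{prop:cluster} and~\ref{prop:chain}).

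\subsection{Applications to rank-width and path-width}

The \emph{$\Q$-rank-width} of a graph is defined like its rank-width, except that ranks are computed over $\Q$ instead of the binary field. Oum, S\ae{}ther, and Vatshelle~\cite{OSV} showed that it lies between rank-width and clique-width, and used it to speed up algorithms parameterized by clique-width.

\begin{preview}{Corollary}{cor:rankwidth}
Given a graph on $n\ge2$ vertices of $\Q$-rank-width $k\ge1$, in polynomial time we can find a decomposition whose width over $\Q$ is at most
\[k\cdot\min\bigl\{2^{O(\sqrt{\log 2k})},\,O(\log^3n)\bigr\}.\]
Given a graph of clique-width $k$, in polynomial time we can find a rank-decomposition over the binary field whose width satisfies the same bound.
\end{preview}

For the path-width of a matroid we lose one more factor of $\log n$; see Corollary~\ref{cor:pathwidth}.

\subsection{Limitations}

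A constant ratio is unlikely. Assuming the Small Set Expansion Hypothesis, tree-width has no constant-factor approximation in polynomial time~\cite{WAPL}. This transfers to graphic matroids~\cite{RS,HM,MT}, which satisfy the hypotheses of both theorems. We do not know whether a polylogarithmic ratio is possible for all rational matrices. Our method relies on positive semidefinite matrices, and so it leaves open the corresponding problem over finite fields, including the approximation of binary rank-width in terms of itself. We make no attempt to optimize the degrees of the polynomials.

\subsection{Overview}

Section~\ref{sec:prelim} collects definitions and known results. Section~\ref{sec:reduction} reduces the approximation of branch-width to a separation problem for metrics. Section~\ref{sec:overlap} introduces overlap graphs and proves the key inequality. We solve the separation problem for arbitrary rational matrices in Section~\ref{sec:main} and for small integer entries in Section~\ref{sec:small}. The applications are derived in Section~\ref{sec:applications}.

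\section{Preliminaries}\label{sec:prelim}

For $x\in\R^E$ and $X\subseteq E$, we write $x(X)=\sum_{v\in X}x_v$. For a real number $a$, let $a_+=\max(a,0)$. A sum over $\{u,v\}$ ranges over unordered pairs of distinct objects.

\subsection{Matrices}

We write $A[U,V]$ for the submatrix of $A$ with rows $U$ and columns $V$, and $\rk A$ for the rank of $A$. For real symmetric matrices, $F\preceq G$ means that $G-F$ is positive semidefinite. We often use that $\tr(FG)\ge0$ when $F,G\succeq0$. The operator norm is denoted by $\norm{\cdot}$.

\subsection{Matroids}

Our terminology follows Oxley~\cite{Oxley}. The function $\lambda_M$ is symmetric and submodular, and moving one element into or out of $X$ changes $\lambda_M(X)$ by at most $1$. If $M'$ is a minor of $M$, then
\begin{equation}\label{eq:minor}
\lambda_{M'}(X\cap E(M'))\le\lambda_M(X)\qquad\text{for all }X\subseteq E(M).
\end{equation}
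For a matroid represented over $\Q$, Gaussian elimination computes ranks and representations of minors in polynomial time.

We need an algorithmic form of Tutte's linking theorem~\cite{Tutte}. We recall its derivation from matroid intersection.

\begin{lemma}\label{lem:linking}
Let $M$ be a matroid on $E$ represented over $\Q$, and let $R,C\subseteq E$ be disjoint sets of size $N\ge1$. In polynomial time we can find either
\begin{enumerate}[label=\rm(\roman*)]
\item a set $Y$ with $R\subseteq Y\subseteq E\setminus C$ and $\lambda_M(Y)<N$, or
\item a non-singular rational $N\times N$ matrix $A$ such that $(I\mid A)$ represents a minor of $M$, where $R$ indexes the columns of $I$ and $C$ indexes the columns of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z=E\setminus(R\cup C)$, and let $r_1$ and $r_2$ be the rank functions of $M/R\setminus C$ and $M/C\setminus R$. The matroid intersection algorithm~\cite{Edmonds} finds a common independent set $J$ of these matroids and a set $U\subseteq Z$ with $\abs J=r_1(U)+r_2(Z\setminus U)$. For $Y=R\cup U$, this reads
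\[\abs J=\lambda_M(Y)+r(E)-r(R)-r(C).\]
If $\lambda_M(Y)<N$, then we have (i). Otherwise let $M'$ be the restriction of $M/J$ to $R\cup C$. Contracting $J$ changes the rank of neither $R$ nor $C$, so
\[\lambda_{M'}(R)\ge r(R)+r(C)-(r(E)-\abs J)=\lambda_M(Y)\ge N.\]
As $\abs R=\abs C=N$, both $R$ and $C$ are bases of $M'$. Its standard representation with respect to $R$ gives (ii).
\end{proof}

\subsection{Partitioned matroids and subspace arrangements}

A \emph{partitioned matroid} $(M,\mathcal P)$ is a matroid on $E$ with a partition $\mathcal P$ of $E$ into \emph{parts}. We always assume $\abs{\mathcal P}\ge2$. A set $X\subseteq E$ \emph{splits} a part $P$ if $P$ meets both $X$ and $E\setminus X$.

A \emph{branch-decomposition} of $(M,\mathcal P)$ is a tree of maximum degree at most $3$ whose leaves are identified with the parts. Each edge divides $E$ into two unions of parts $X$ and $E\setminus X$, and has \emph{width} $\lambda_M(X)$. The width of the decomposition is the largest width of an edge, and the \emph{branch-width} $\bw(M,\mathcal P)$ is the smallest width of a decomposition. When all parts are singletons, we obtain $\bw(M)$.

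A \emph{subspace arrangement} is a list $V_1,\ldots,V_n$ of subspaces of $\Q^h$, each given by a basis. Its branch-decompositions and branch-width are defined in the same way from the function
\[X\mapsto\dim\Bigl(\sum_{i\in X}V_i\cap\sum_{i\notin X}V_i\Bigr).\]
Replacing each $V_i$ by any nonempty finite spanning set produces a partitioned matroid with the same decompositions and the same widths.

\subsection{Pseudometrics and the ellipsoid method}

We regard a pseudometric $d$ on $E$ as a vector with one coordinate for each pair of distinct elements. We write $d(v,C)=\min_{u\in C}d(v,u)$ and $d(R,C)=\min_{v\in R}d(v,C)$. For $X\subseteq E$, the \emph{cut pseudometric} $d_X$ has $d_X(u,v)=1$ if exactly one of $u,v$ lies in $X$, and $d_X(u,v)=0$ otherwise.

\begin{theorem}[Gr\"otschel, Lov\'asz, and Schrijver~{\cite[Lemma 6.2.4 and Theorem 6.4.1]{GLS}}]\label{thm:ellipsoid}
Let $K\subseteq\R^p$ be the convex hull of a possibly empty set of $0$-$1$ vectors. Suppose that an oracle, given a rational vector $d$, either asserts $d\in K$ or returns a rational linear inequality that holds on $K$ and fails at $d$. Then in oracle-polynomial time we can find a point of $K$ or decide that $K$ is empty.
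\end{theorem}

\section{Reducing branch-width to a separation problem}\label{sec:reduction}

Throughout this section, $(M,\mathcal P)$ is a partitioned matroid on $E$ represented over $\Q$, and $1\le k\le N_0$ are integers. A linear inequality in the variables $d(u,v)$ is \emph{$k$-valid} for $M$ if $d_X$ satisfies it whenever $\lambda_M(X)\le k$. Both of our algorithms come down to the following problem.

\begin{quote}
\textsc{Separation}$(k,N_0)$

\textbf{Input:} a rational pseudometric $d$ on $E$ that vanishes on every pair within a part, and disjoint sets $R,C\subseteq E$ with $\abs R=\abs C=N\ge N_0$ and
\[d(R,C)\ge\frac1{63\log(8N)}.\]

\textbf{Output:} either a $k$-valid inequality violated by $d$, or a set $Y$ with $R\subseteq Y\subseteq E\setminus C$ and $\lambda_M(Y)<N$ that splits no part disjoint from $R\cup C$.
\end{quote}

The sets $R$ and $C$ will come from region growing.

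\begin{lemma}\label{lem:region}
Let $W$ be a set of size $m\ge2$. Let $d\le1$ be a rational pseudometric on $W$ such that $\sum_{v\in W}d(u,v)\ge m/3$ for all $u\in W$. In polynomial time we can find sets $R,C\subseteq W$ of size $\lceil m/8\rceil$ with $d(R,C)\ge1/(63\log m)$.
\end{lemma}
\begin{proof}
A ball of radius $1/9$ contains at most $3m/4$ points. Indeed, if it contains $\beta m$ points, then the hypothesis at its center gives $1/3\le\beta/9+1-\beta$.

Let $q=\lceil6\log m\rceil$ and $\rho=1/(9q)\ge1/(63\log m)$. While points remain, pick one of them, $u$, and let $b_j$ be the number of remaining points within distance $j\rho$ of $u$. Since $(8/7)^q\ge m$, some $j\in\{0,\ldots,q-1\}$ satisfies $b_{j+1}\le\frac87b_j$. Record the remaining points within distance $j\rho$ of $u$ as a region, and remove all points within distance $(j+1)\rho$ of $u$.

The regions are at distance more than $\rho$ from each other. They cover at least $7m/8$ points, and each has at most $3m/4$ points. List them in nonincreasing order of size, and take the shortest initial segment covering at least $m/8$ points. It is either a single region or covers fewer than $m/4$ points. In both cases the other regions cover at least $m/8$ points. Choose $R$ from the initial segment and $C$ from the other regions.
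\end{proof}

For $W\subseteq E$, a set $X\subseteq E$ is \emph{$W$-balanced} if both $X$ and $E\setminus X$ contain at least $\abs W/3$ elements of $W$. A set $Y\subseteq E$ is \emph{$W$-sparse} if $\lambda_M(Y)<\min(\abs{W\cap Y},\abs{W\setminus Y})$.

\begin{lemma}\label{lem:sparse}
Suppose that \textsc{Separation}$(k,N_0)$ can be solved in polynomial time, and let $W\subseteq E$ with $\abs W>8N_0$. In polynomial time we can find a $W$-sparse set that splits no part disjoint from $W$, or decide that no $W$-balanced union of parts $X$ has $\lambda_M(X)\le k$.
\end{lemma}
\begin{proof}
Let $K$ be the convex hull of the vectors $d_X$, over all $W$-balanced unions of parts $X$ with $\lambda_M(X)\le k$. We run the algorithm of Theorem~\ref{thm:ellipsoid} and answer a query $d$ as follows.

Every point of $K$ is a pseudometric bounded by $1$, vanishes within parts, and satisfies $\sum_{v\in W}d(u,v)\ge\abs W/3$ for all $u\in W$. These are polynomially many linear conditions, and if $d$ violates one, then we return it. Otherwise Lemma~\ref{lem:region} gives $R,C\subseteq W$ of size $N=\lceil\abs W/8\rceil\ge N_0$ such that $(d,R,C)$ is an input of \textsc{Separation}$(k,N_0)$. If the output is an inequality, then it holds on $K$ and we return it. If the output is a set $Y$, then $Y$ is as required and we stop.

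Until we stop, our answers are those of a correct oracle for $K$. So if we never stop, then in polynomial time we learn that $K$ is empty or obtain a point $d\in K$. In the latter case we treat $d$ as one more query. No inequality can separate it from $K$, so this query produces a set $Y$.
\end{proof}

We now run the recursion of Oum and Seymour~\cite{OS}, with Lemma~\ref{lem:sparse} in place of their exhaustive search.

\begin{proposition}\label{prop:reduction}
If \textsc{Separation}$(k,N_0)$ can be solved in polynomial time, then in polynomial time we can find a branch-decomposition of $(M,\mathcal P)$ of width at most $9N_0$ or decide that $\bw(M,\mathcal P)>k$.
\end{proposition}
\begin{proof}
We may assume that $\lambda_M(P)\le k$ for every part $P$, since otherwise $\bw(M,\mathcal P)>k$. Let $U$ be a union of at least two parts with $\lambda_M(U)\le9N_0$. We show how to divide $U$ into two nonempty unions of parts with connectivity at most $9N_0$, or to decide that $\bw(M,\mathcal P)>k$. Starting from $U=E$, fewer than $\abs{\mathcal P}$ such steps produce the decomposition.

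If $\lambda_M(U)\le8N_0$, then we divide $U$ into any part $P\subseteq U$ and $U\setminus P$. Symmetry and submodularity give $\lambda_M(U\setminus P)\le\lambda_M(U)+\lambda_M(P)\le9N_0$.

Now let $\lambda_M(U)>8N_0$. Take a basis $J$ of $M/U$, and choose $W$ disjoint from $J$ so that $J\cup W$ is a maximal independent subset of $E\setminus U$. Then $\abs W=\lambda_M(U)$. Let $M'$ be the restriction of $M/J$ to $U\cup W$. It has rank $r(E)-\abs J$. For $Z\subseteq U$, the set $Z$ has rank $r(Z)$ in $M'$, and its complement in $M'$ has rank $r(E\setminus Z)-\abs J$. Also, $W$ is independent and $U$ is spanning in $M'$. Hence
\begin{equation}\label{eq:boundary}
\lambda_{M'}(Z)=\lambda_M(Z)\ \text{ for }Z\subseteq U,\qquad \lambda_{M'}(Z)=\abs Z\ \text{ for }Z\subseteq W.
\end{equation}
Apply Lemma~\ref{lem:sparse} to $M$ and $W$.

Suppose first that it returns a $W$-sparse set $Y$. Then $U\cap Y$ and $U\setminus Y$ are unions of parts. By \eqref{eq:boundary} and \eqref{eq:minor},
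\[\lambda_M(U\cap Y)\le\lambda_{M'}(Y\cap(U\cup W))+\abs{W\cap Y}\le\lambda_M(Y)+\abs{W\cap Y}<\abs W=\lambda_M(U).\]
Likewise $\lambda_M(U\setminus Y)<\lambda_M(U)$. In particular neither set equals $U$, and we have the desired division.

Suppose now that no $W$-balanced union of parts has connectivity at most $k$. By \eqref{eq:boundary} and \eqref{eq:minor}, every part $P$ satisfies $\abs{P\cap W}\le\lambda_M(P)\le k<\abs W/3$. It follows that every branch-decomposition has an edge whose two sides are $W$-balanced. Otherwise, direct each edge toward the side containing more than two thirds of $W$, and consider a node with no outgoing edge. It is not a leaf, and each of its at most three branches contains less than a third of $W$, which is impossible. Therefore $\bw(M,\mathcal P)>k$.
\end{proof}

\section{The overlap graph of a frame}\label{sec:overlap}

Let $M$ be represented by vectors $(a_v)_{v\in E}$ that span $\R^h$, where $h\ge1$. Let $\mathcal B$ be a partition of $E$ into nonempty independent sets, called \emph{blocks}. Blocks are unrelated to the parts of the previous section.

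A \emph{frame} on $\mathcal B$ assigns to each block $B$ a positive semidefinite $h\times h$ matrix $G_B$ whose image is $\spn\{a_v:v\in B\}$. The sum $S=\sum_BG_B$ is positive definite. Put
\[F_B=S^{-1/2}G_BS^{-1/2},\qquad\text{so that}\qquad\sum_{B\in\mathcal B}F_B=I.\]
The \emph{overlap graph} of the frame is the complete graph on $\mathcal B$ with the nonnegative weights
\[w_{BB'}=\tr(F_BF_{B'})=\tr(G_BS^{-1}G_{B'}S^{-1}).\]
The last expression shows that the weights are rational, and computable in polynomial time, if the matrices $G_B$ are rational. We write
\[\deg(B)=\sum_{B'\ne B}w_{BB'}=\tr(F_B-F_B^2)\qquad\text{and}\qquad\nu_B=\norm{F_B-F_B^2}.\]
The frame is \emph{$\eta$-flat} if for every block $B$ there is a number $\theta_B$ such that all $\abs B$ nonzero eigenvalues of $F_B$ are within $\eta$ of $\theta_B$.

The next proposition is the source of all our $k$-valid inequalities. Notice that $X$ is allowed to split blocks.

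\begin{proposition}\label{prop:overlap}
Consider an $\eta$-flat frame, and choose a center $o_B\in B$ in each block. Then every $X\subseteq E$ satisfies
\[\sum_{\{B,B'\}}w_{BB'}\,d_X(o_B,o_{B'})\le\lambda_M(X)+2\eta\abs E+\sum_{B\in\mathcal B}\nu_B\sum_{v\in B}d_X(v,o_B).\]
\end{proposition}
\begin{proof}
Replace each $a_v$ by $S^{-1/2}a_v$. This does not change $M$, and now the image $V_B$ of $F_B$ is the span of $B$. The map $F_B^{1/2}$ is a bijection on $V_B$. For $Z\subseteq E$, let $Q_B^Z$ be the orthogonal projection onto the subspace of $V_B$ that $F_B^{1/2}$ maps onto $\spn(B\cap Z)$. It has rank $\abs{B\cap Z}$. Define
\[T_Z=\sum_{B\in\mathcal B}F_B^{1/2}Q_B^ZF_B^{1/2}.\]
Then $0\preceq T_Z\preceq I$, and the image of $T_Z$ lies in $\spn(Z)$. Hence $T_Z$ has rank at most $r(Z)$, and $\tr T_Z\le r(Z)$.

By flatness, $\tr T_Z=\sum_B\tr(Q_B^ZF_B)$ is within $\eta\abs Z$ of $\sum_B\theta_B\abs{B\cap Z}$. Apply this to $X$, $E\setminus X$, and $E$. As $T_E=I$, we obtain $\tr T_X+\tr T_{E\setminus X}\ge h-2\eta\abs E$. Each nonzero eigenvalue $\mu$ of $T_X$ satisfies $\mu(1-\mu)\le1-\mu$, and therefore
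\begin{equation}\label{eq:trace}
\tr\bigl(T_X(I-T_X)\bigr)\le r(X)-\tr T_X\le r(X)+\tr T_{E\setminus X}-h+2\eta\abs E\le\lambda_M(X)+2\eta\abs E.
\end{equation}

Write $F_B=F_B^1+F_B^0$, where
\[F_B^1=F_B^{1/2}Q_B^XF_B^{1/2}\qquad\text{and}\qquad F_B^0=F_B^{1/2}(Q_B^E-Q_B^X)F_B^{1/2}.\]
Both matrices are positive semidefinite, $T_X=\sum_BF_B^1$, and $I-T_X=\sum_BF_B^0$. Let $D_B=F_B^0$ if $o_B\in X$, and $D_B=F_B^1$ otherwise. In either case $D_B=F_B^{1/2}QF_B^{1/2}$ for an orthogonal projection $Q$ of rank $\sum_{v\in B}d_X(v,o_B)$. Thus
\begin{equation}\label{eq:defect}
\sum_{B'\ne B}\tr(D_BF_{B'})=\tr\bigl(D_B(I-F_B)\bigr)=\tr\bigl(Q(F_B-F_B^2)\bigr)\le\nu_B\sum_{v\in B}d_X(v,o_B).
\end{equation}
If $o_B\in X$ and $o_{B'}\notin X$, then $F_B=F_B^1+D_B$ and $F_{B'}=F_{B'}^0+D_{B'}$, so
\[w_{BB'}\le\tr(F_B^1F_{B'}^0)+\tr(D_BF_{B'})+\tr(D_{B'}F_B).\]
Sum this over all such pairs. The first terms add up to at most $\tr(T_X(I-T_X))$, which is bounded by \eqref{eq:trace}. The remaining terms are bounded by \eqref{eq:defect}.
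\end{proof}

When all blocks are singletons, both error terms vanish.

\begin{corollary}\label{cor:singletons}
For $z\in\R^E$, let
\[S_z=\sum_{v\in E}e^{z_v}a_va_v^T\qquad\text{and}\qquad w^z_{uv}=e^{z_u+z_v}\,(a_u^TS_z^{-1}a_v)^2.\]
Then $\sum_{\{u,v\}}w^z_{uv}\,d_X(u,v)\le\lambda_M(X)$ for all $X\subseteq E$.
\end{corollary}
\begin{proof}
Zero vectors affect neither side, so we may delete them. The matrices $e^{z_v}a_va_v^T$ then form a $0$-flat frame on the singletons, with overlap weights $w^z_{uv}$.
\end{proof}

\section{Finding a branch-decomposition of width \texorpdfstring{$k^{1+o(1)}$}{k\^{}(1+o(1))}}\label{sec:main}

By Lemma~\ref{lem:linking}, the essential case of the separation problem is a matroid consisting of two disjoint bases. In the first two subsections, $A$ is a non-singular rational $N\times N$ matrix and $M=M(I\mid A)$. The columns of $I$ are indexed by $R$ and those of $A$ by $C$. We also use $R$ to index the rows.

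\subsection{Scaling the blocks}

We construct a frame in which each block inside $R$ has weight close to $1$. Such a block overlaps every other block inside $R$ only slightly.

\begin{lemma}\label{lem:scaling}
Let $\mathcal B$ consist of a partition of $R$ together with the singletons of $C$. Let $s\ge4$ be an integer, $\eps=1/s$, and $\eta=\eps/(4N)$. In time polynomial in $s$ and the length of $A$, we can find a rational frame on $\mathcal B$ such that, for every block $B\subseteq R$, all nonzero eigenvalues of $F_B$ are within $\eta$ of $1-\eps$.
\end{lemma}
\begin{proof}
Let $\theta=1-\eps$. Multiplying $A$ by an integer that is at least $\norm{A^{-1}}$, we may assume that $G:=AA^T\succeq I$. For $v\in C$, put $G_{\{v\}}=a_va_v^T$; these matrices sum to $G$. Choosing the remaining matrices amounts to choosing a positive definite matrix $H$ that is block-diagonal with respect to the partition of $R$. If $H_B$ is its diagonal block on $B$, then $G_B$ is $H_B$ padded with zeros.

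We have $S=G+H$. Let $Z_B=S^{-1}[B,B]$. The nonzero eigenvalues of $F_B$ are the eigenvalues of $H_BZ_B$. Let $\mu_1,\ldots,\mu_N\in(0,1]$ list them for all blocks $B\subseteq R$. The number
\[\sum_i(\mu_i-\theta)^2=\sum_{B\subseteq R}\tr\bigl((H_BZ_B-\theta I)^2\bigr)\]
can be computed exactly when $H$ is rational. We start with $H=I$ and stop as soon as this number is at most $\eta^2$.

Progress is measured by
\[\Phi(H)=\ln\det(G+H)-\theta\ln\det H.\]
If $H$ has eigenvalues $y_1,\ldots,y_N$, then $G\succeq I$ gives
\begin{equation}\label{eq:coercive}
\Phi(H)\ge\sum_i\bigl(\ln(1+y_i)-\theta\ln y_i\bigr)\ge\eps\sum_i\abs{\ln y_i}\ge0.
\end{equation}
Fix an integer $L\ge\Phi(I)=\ln\det(G+I)$ that is polynomially bounded in the length of $A$.

Suppose that we have not stopped. Define a block-diagonal matrix $H'$ by $H'_B=\theta Z_B^{-1}$. By concavity of $\ln\det$,
\[\ln\det(G+H')-\ln\det(G+H)\le\tr\bigl(S^{-1}(H'-H)\bigr)=\sum_i(\theta-\mu_i).\]
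Also $\ln\det H'-\ln\det H=\sum_i\ln(\theta/\mu_i)$. Consequently
\[\Phi(H)-\Phi(H')\ge\sum_i\Bigl(\mu_i-\theta-\theta\ln\frac{\mu_i}\theta\Bigr)\ge\frac14\sum_i(\mu_i-\theta)^2>\frac{\eta^2}4.\]
Here we used that $\mu-\theta-\theta\ln(\mu/\theta)$ vanishes to second order at $\mu=\theta$ and has second derivative at least $1/2$ on $(0,1]$.

It remains to control the lengths of the numbers. Inductively $\Phi(H')\le\Phi(H)\le L$, so by \eqref{eq:coercive} the eigenvalues of $H'$ lie in $[e^{-sL},e^{sL}]$. Let $\zeta=\eta^2/(24N)$, and fix a polynomially bounded integer $p$ with $N2^{-p}\le\zeta e^{-sL}$. Round each entry of $H'$ down to a multiple of $2^{-p}$. The result $H''$ is symmetric and block-diagonal, and $(1-\zeta)H'\preceq H''\preceq(1+\zeta)H'$. Hence
\[\Phi(H'')\le\Phi(H')+N\ln\frac{1+\zeta}{1-\zeta}\le\Phi(H')+3N\zeta\le\Phi(H)-\frac{\eta^2}8.\]
We replace $H$ by $H''$ and repeat. There are at most $8L/\eta^2$ iterations, and all the matrices have entries of polynomial length.
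\end{proof}

\begin{lemma}\label{lem:spread}
For the frame of Lemma~\ref{lem:scaling}, every block $B\subseteq R$ satisfies the following.
\begin{enumerate}[label=\rm(\alph*)]
\item $\nu_B\le2\eps$ and $\eps\abs B/2\le\deg(B)\le2\eps\abs B$.
\item $w_{BB'}\le8\eps\deg(B)$ for every other block $B'\subseteq R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each nonzero eigenvalue $\mu$ of $F_B$ has $\frac34\eps\le1-\mu\le\frac54\eps$. As $\eps\le1/4$, we get $\eps/2\le\mu(1-\mu)\le2\eps$, which proves (a).

For (b), let $\Pi$ and $\Pi'$ be the orthogonal projections onto the images of $F_B$ and $F_{B'}$. Then $(1-\frac54\eps)(\Pi+\Pi')\preceq F_B+F_{B'}\preceq I$. Take unit vectors $x$ and $y$ in the two images. The largest eigenvalue of $xx^T+yy^T$ is $1+\abs{\langle x,y\rangle}$, and $xx^T+yy^T\preceq\Pi+\Pi'$. Therefore
\[\abs{\langle x,y\rangle}\le\Bigl(1-\frac54\eps\Bigr)^{-1}-1\le2\eps.\]
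So $\norm{\Pi'\Pi}\le2\eps$, and $w_{BB'}\le\tr(\Pi\Pi'\Pi)\le4\eps^2\abs B\le8\eps\deg(B)$ by (a).
\end{proof}

\subsection{Merging clusters}

The following proposition is the heart of the algorithm.

\begin{proposition}\label{prop:cluster}
Let $k\ge1$ be an integer, let $d$ be a rational pseudometric on $R\cup C$, and let $t=\lfloor\sqrt{\log N}\rfloor+1$. If
\[\sum_{v\in R}d(v,C)>8\cdot66^t\,(k+1),\]
then in polynomial time we can find a $k$-valid inequality for $M$ that is violated by $d$.
\end{proposition}
\begin{proof}
Put $s=2^{t+4}$ and $\eps=1/s$, and note that $s=O(N)$. We maintain a family $\mathcal A$ of disjoint nonempty subsets of $R$, called \emph{clusters}, each with a center $o_B\in B$. An element of $R\cup C$ is \emph{free} if it lies in no cluster; all elements of $C$ are free. The \emph{cost} of $\mathcal A$ is $\sigma=\sigma_1+\sigma_2$, where
\[\sigma_1=\sum_{B\in\mathcal A}\sum_{v\in B}d(v,o_B)\qquad\text{and}\qquad\sigma_2=\sum_{v\text{ free}}d(v,C).\]
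Initially each element of $R$ is a cluster by itself, and the cost is $0$.

We describe a round that either finds the desired inequality or produces a family $\mathcal A'$ of cost $\sigma'$ with
\begin{equation}\label{eq:round}
\abs{\mathcal A'}\le2^{-t}\abs{\mathcal A}\qquad\text{and}\qquad\sigma'\le33\sigma+16s(k+1).
\end{equation}
This suffices. Suppose that $t$ rounds pass without an inequality being found. Since $2^{t^2}>N$, no cluster is left, and the cost equals $\sum_{v\in R}d(v,C)$. But by \eqref{eq:round} the cost is at most $16s(k+1)\cdot33^t/32=8\cdot66^t(k+1)$, contrary to the hypothesis.

\medskip\noindent\emph{Testing an inequality.}
Let $\mathcal B$ consist of the clusters and the singletons of the free elements, each singleton being its own center. Compute the frame of Lemma~\ref{lem:scaling} and its overlap graph. The frame is $\eta$-flat, and $2\eta\abs{R\cup C}=\eps\le1$. By Proposition~\ref{prop:overlap} and Lemma~\ref{lem:spread}(a), the inequality
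\begin{equation}\label{eq:test}
\sum_{\{B,B'\}}w_{BB'}\,d(o_B,o_{B'})\le k+1+2\eps\sum_{B\in\mathcal A}\sum_{v\in B}d(v,o_B)
\end{equation}
is $k$-valid. If $d$ violates it, then we output it. So assume that $d$ satisfies \eqref{eq:test}.

\medskip\noindent\emph{Assigning radii.}
For a cluster $B$ and a block $B'\ne B$, define
\[p_{BB'}=\frac{w_{BB'}}{\deg(B)},\qquad
\ell_{BB'}=\begin{cases}d(o_B,o_{B'})&\text{if $B'$ is a cluster,}\\ d(o_B,o_{B'})+d(o_{B'},C)&\text{otherwise.}\end{cases}\]
The numbers $p_{BB'}$ form a probability distribution on the blocks other than $B$. Let the \emph{radius} of $B$ be $\rho_B=2\sum_{B'\ne B}p_{BB'}\ell_{BB'}$.

By \eqref{eq:test}, the terms $d(o_B,o_{B'})$ contribute at most $2(k+1+2\eps\sigma_1)$ to $\sum_{B\in\mathcal A}\sum_{B'\ne B}w_{BB'}\ell_{BB'}$. The terms $d(o_{B'},C)$ contribute at most $2\eps\sigma_2$, because a free element of $R$ has degree at most $2\eps$ and an element of $C$ is at distance $0$ from $C$. Using $\deg(B)\ge\eps\abs B/2$, we conclude that
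\begin{equation}\label{eq:radii}
\sum_{B\in\mathcal A}\abs B\rho_B\le\frac4\eps\bigl(2(k+1)+4\eps\sigma_1+2\eps\sigma_2\bigr)\le8s(k+1)+16\sigma.
\end{equation}

\medskip\noindent\emph{Dissolving and merging.}
For a cluster $B$, let $\Gamma(B)$ be the set of blocks $B'\ne B$ with $\ell_{BB'}\le\rho_B$. By Markov's inequality, $\sum_{B'\in\Gamma(B)}p_{BB'}\ge1/2$.

If $\Gamma(B)$ contains the singleton of a free element, then $d(o_B,C)\le\rho_B$. In this case we \emph{dissolve} $B$, that is, its elements become free in $\mathcal A'$. This increases the cost by at most $\abs B\rho_B$.

For every other cluster $B$, the set $\Gamma(B)$ consists of clusters of $\mathcal A$. Lemma~\ref{lem:spread}(b) then gives $\abs{\Gamma(B)}\ge1/(16\eps)=2^t$. Process these clusters $B$ in nondecreasing order of radius. Declare $B$ a \emph{leader} if $\Gamma(B)$ is disjoint from $\Gamma(B^*)$ for all earlier leaders $B^*$. Otherwise choose an earlier leader $B^*$ with $\Gamma(B)\cap\Gamma(B^*)\ne\emptyset$ and assign $B$ to it. In that case
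\[d(o_B,o_{B^*})\le\rho_B+\rho_{B^*}\le2\rho_B.\]
The clusters of $\mathcal A'$ are obtained by merging each leader with the clusters assigned to it, keeping the center of the leader. Merging $B$ into its leader increases the cost by at most $2\abs B\rho_B$.

The sets $\Gamma(B^*)$ of the leaders are disjoint subfamilies of $\mathcal A$, so there are at most $2^{-t}\abs{\mathcal A}$ leaders. The total increase in cost is at most $2\sum_{B\in\mathcal A}\abs B\rho_B$. Now \eqref{eq:radii} gives \eqref{eq:round}.
\end{proof}

\subsection{Combining the steps}

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Given an arrangement of at least two subspaces of $\Q^h$ and an integer $k\ge1$, in deterministic polynomial time we can find a branch-decomposition of width at most $k\cdot2^{c\sqrt{\log 2k}}$ or decide that the branch-width exceeds $k$. In particular, this holds for matroids represented over $\Q$.
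\end{theorem}
\begin{proof}
Replace a subspace with basis $b_1,\ldots,b_q$, where $q\ge1$, by the $2q-1$ vectors $\sum_{j=1}^q i^{\,j-1}b_j$ for $i=1,\ldots,2q-1$. Replace a zero subspace by one zero vector. This gives a partitioned matroid $(M,\mathcal P)$ with the same decompositions and widths. By the Vandermonde determinant, any $q$ of the $2q-1$ vectors span the subspace. So whenever a part is divided in two, one of the two pieces spans the part.

There is an absolute constant $c_1$, which we take to be a positive integer, such that for all $N,k\ge1$,
\[504\cdot66^{\lfloor\sqrt{\log N}\rfloor+1}(k+1)\log(8N)\le k\cdot2^{c_1\sqrt{\log2N}}.\]
If $N\le k\cdot2^{c_1\sqrt{\log2N}}$, then $\log2N-c_1\sqrt{\log2N}\le\log2k$, and hence $\sqrt{\log2N}\le\sqrt{\log2k}+c_1$. Therefore every $N$ that is at least
\[N_0=k\cdot2^{c_1\lceil\sqrt{\log2k}\rceil+c_1^2}+1\]
satisfies
\begin{equation}\label{eq:large}
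\frac N{63\log(8N)}>8\cdot66^{\lfloor\sqrt{\log N}\rfloor+1}(k+1).
\end{equation}
By Proposition~\ref{prop:reduction}, it is enough to solve \textsc{Separation}$(k,N_0)$. Given $(d,R,C)$, apply Lemma~\ref{lem:linking}.

Suppose that we obtain a set $Y$. Consider in turn each part $P$ that is disjoint from $R\cup C$ and split by $Y$. Move all of $P$ to a side whose share of $P$ spans $P$. The rank of that side is unchanged, and the rank of the other side does not increase. So $\lambda_M(Y)$ does not increase, and the final set $Y$ is a correct output.

Otherwise we obtain a minor $M'=M(I\mid A)$ on $R\cup C$ with $A$ non-singular. We have $\sum_{v\in R}d(v,C)\ge N\,d(R,C)\ge N/(63\log(8N))$. By \eqref{eq:large}, Proposition~\ref{prop:cluster} finds a $k$-valid inequality for $M'$ that $d$ violates. By \eqref{eq:minor}, this inequality is also $k$-valid for $M$.
\end{proof}

\section{Finding a better decomposition when the entries are small}\label{sec:small}

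In this section $M=M(I\mid A)$ has $n\ge2$ elements, and $A$ is an integer matrix with entries of absolute value at most $\Delta\ge1$. We do not pass to a minor, since this could make the entries large. Let $B_0$ be the basis formed by the columns of $I$; it also indexes the rows. Call a pair $(U,V)$ \emph{admissible} if $U\subseteq B_0$, $V\subseteq E\setminus B_0$, $\abs U=\abs V$, and $\det A[U,V]\ne0$. The empty pair is admissible, with determinant $1$. The bases of $M$ are exactly the sets $(B_0\setminus U)\cup V$ with $(U,V)$ admissible.

For $y\in\R^E$ and $\delta\in\R$, define
\[\Psi_\delta(y)=\max\{y(V)-y(U)-\delta\abs U:(U,V)\text{ is admissible}\}.\]
We first describe this piecewise linear function by a matching. The matching comes from the generalized Bruhat decomposition of $A$; see \cite{DPS}.

\begin{lemma}\label{lem:bruhat}
For every $x\in\R^E$ there is a set $\pi$ of pairwise disjoint pairs $(i,j)\in B_0\times(E\setminus B_0)$ with the following property. If $\phi\colon\R\to\R$ is nondecreasing and $y_v=\phi(x_v)$ for all $v\in E$, then for every $\delta$,
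\[\Psi_\delta(y)=\sum_{(i,j)\in\pi}(y_j-y_i-\delta)_+.\]
\end{lemma}
\begin{proof}
Order the rows of $A$ by nondecreasing $x$ and the columns by nonincreasing $x$. Suppose that $A'$ is obtained by adding a multiple of row $i$ to a later row $i'$. If $A'[U,V]$ is non-singular and $A[U,V]$ is singular, then $i'\in U$, $i\notin U$, and $A[(U\setminus\{i'\})\cup\{i\},V]$ is non-singular. Since $y_i\le y_{i'}$, the operation does not increase $\Psi_\delta(y)$. Its inverse is of the same kind, so $\Psi_\delta(y)$ is unchanged. The same holds for adding a multiple of a column to a later column.

Process the rows in order. If the current row is nonzero, then use its first nonzero entry to clear the later entries of its column, and then the later entries of its row. This uses only the two operations above, and it ends with at most one nonzero entry in each row and column. Let $\pi$ be the set of their positions. The admissible pairs of the final matrix correspond to the subsets of $\pi$, and the formula follows.
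\end{proof}

The weights $w^z_{uv}$ of Corollary~\ref{cor:singletons} are second derivatives of $L(z)=\ln\det S_z$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:cb}
L(z)=z(B_0)+\ln\sum_{(U,V)\text{ admissible}}(\det A[U,V])^2\,e^{z(V)-z(U)}.
\end{equation}

\begin{lemma}\label{lem:hessian}
Assume that $B_0\neq\emptyset$. For all $z,z',g\in\R^E$ and distinct $u,v\in E$, the following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item The second derivative of $\tau\mapsto L(z+\tau g)$ at $\tau=0$ equals $\sum_{\{u,v\}}w^z_{uv}(g_u-g_v)^2$.
\item $\abs{w^z_{uv}-w^{z'}_{uv}}\le n\norm{z-z'}_\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_v=e^{z_v}S_z^{-1/2}a_va_v^TS_z^{-1/2}$. Differentiation gives $\partial_vL=\tr F_v$ and
\[\partial_u\partial_vL=-\tr(F_uF_v)=-w^z_{uv},\qquad\partial_v^2L=\tr(F_v-F_v^2)=\sum_{u\ne v}w^z_{uv}.\]
This proves (a). By \eqref{eq:cb}, $L$ is the logarithm of the partition function of a distribution on bases. Its third partial derivatives are therefore joint third central moments of $0$-$1$ variables, and have absolute value at most $1$. This proves (b).
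\end{proof}

The next proposition finds a single overlap graph that captures, on average, the connectivity of a whole chain of cuts.

\begin{proposition}\label{prop:chain}
Let $x\in[0,1]^E$ be rational, and suppose that
\[\Lambda:=\int_0^1\lambda_M(\{v:x_v>\tau\})\,d\tau\ge4.\]
In polynomial time we can find nonnegative rational numbers $w_{uv}$ such that $\sum_{\{u,v\}}w_{uv}\,d_X(u,v)\le\lambda_M(X)$ for all $X\subseteq E$, and
\[\sum_{\{u,v\}}w_{uv}\abs{x_u-x_v}=\Omega\Bigl(\frac\Lambda{\log n\,\log(n\Delta)}\Bigr).\]
\end{proposition}
\begin{proof}
By the greedy algorithm, the largest and smallest values of $x(B)$ over the bases $B$ are
\[\int_0^1r(\{v:x_v>\tau\})\,d\tau\qquad\text{and}\qquad\int_0^1\bigl(r(E)-r(\{v:x_v\le\tau\})\bigr)\,d\tau.\]
They differ by $\Lambda$, so one of them differs from $x(B_0)$ by at least $\Lambda/2$. After replacing $x$ by $1-x$ if necessary, we have $\Psi_0(x)\ge\Lambda/2$.

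\medskip\noindent\emph{Choosing a scale.}
Take $\pi$ from Lemma~\ref{lem:bruhat}, and call $x_j-x_i$ the \emph{length} of $(i,j)\in\pi$. The positive lengths sum to $\Psi_0(x)$. For $\delta\in\{\frac12,\frac14,\frac18,\ldots\}$, let $m_\delta$ be the number of pairs with length in $(\delta,2\delta]$. Fix $\delta$ maximizing $\delta m_\delta$.

The positive lengths that are at most $1/n$ sum to at most $1\le\Lambda/4$. The larger ones fall into at most $\lceil\log n\rceil$ of the intervals. Hence
\begin{equation}\label{eq:scale}
\delta m_\delta\ge\frac\Lambda{8\lceil\log n\rceil}.
\end{equation}
In particular $m_\delta\ge1$ and $\delta\ge1/(2n^2)$. By the choice of $\delta$, the number of pairs of length more than $\delta/2$ is at most $(2+1+\frac12+\cdots)m_\delta=4m_\delta$.

\medskip\noindent\emph{Perturbing $x$.}
An open interval of length at most $2\delta$ contains at most one multiple of $2\delta$. So there is $a\in\{0,2\delta\}$ such that, among the $m_\delta$ pairs $(i,j)$ with length in $(\delta,2\delta]$, at least half have no point of $a+4\delta\mathbb Z$ strictly between $x_i$ and $x_j$. Call these pairs \emph{good}.

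Let $g_v$ be the distance from $x_v$ to $a+8\delta\mathbb Z$. Then
\begin{equation}\label{eq:wave}
\abs{g_u-g_v}\le\min(4\delta,\abs{x_u-x_v})\qquad\text{for all }u,v\in E.
\end{equation}
Both $x+g$ and $x-g$ are obtained from $x$ by applying a nondecreasing function, so Lemma~\ref{lem:bruhat} applies to them. By convexity, every pair in $\pi$ makes a nonnegative contribution to $\Psi_\delta(x+g)+\Psi_\delta(x-g)-2\Psi_\delta(x)$. A good pair of length $\ell$ has $g_j-g_i=\pm\ell$, and contributes $(2\ell-\delta)+0-2(\ell-\delta)=\delta$. Thus
\begin{equation}\label{eq:second}
\Psi_\delta(x+g)+\Psi_\delta(x-g)-2\Psi_\delta(x)\ge\delta m_\delta/2.
\end{equation}

\medskip\noindent\emph{Smoothing.}
Let $\beta=\lceil\log(2n^3\Delta^2)\rceil$ and $t=40\beta/\delta$. Define
\[\Phi(y)=\frac1t\ln\sum_{(U,V)\text{ admissible}}(\det A[U,V])^2\,e^{t(y(V)-y(U)-\delta\abs U)}.\]
The determinants are nonzero integers, so $\Phi(y)\ge\Psi_\delta(y)$ for all $y$.

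There are at most $n^{2q}$ admissible pairs with $\abs U=q$. By Hadamard's inequality, their squared determinants sum to at most $(n^3\Delta^2)^q\le2^{-q}e^{\beta q}$. Hence $\Phi(x)\le\Psi_{\delta-\beta/t}(x)+(\ln2)/t$. Here $\beta/t=\delta/40$, and replacing $\delta$ by $\delta-\delta/40$ in Lemma~\ref{lem:bruhat} affects only pairs of length more than $\delta/2$. Therefore
\[\Phi(x)\le\Psi_\delta(x)+\frac\delta{40}\cdot4m_\delta+\frac\delta{40}\le\Psi_\delta(x)+\frac{\delta m_\delta}8.\]
Together with \eqref{eq:second}, this shows that $f(\tau)=\Phi(x+\tau g)$ satisfies $f(1)+f(-1)-2f(0)\ge\delta m_\delta/4$. So $f''(\tau)\ge\delta m_\delta/4$ for some $\tau\in[-1,1]$.

Let $z(\tau)=t(x+\tau g-\delta\mathbf 1_{E\setminus B_0})$. By \eqref{eq:cb}, the functions $tf(\tau)$ and $L(z(\tau))$ differ by an affine function of $\tau$. Lemma~\ref{lem:hessian}(a) and \eqref{eq:wave} give
\[f''(\tau)=t\sum_{\{u,v\}}w^{z(\tau)}_{uv}(g_u-g_v)^2\le160\beta\sum_{\{u,v\}}w^{z(\tau)}_{uv}\abs{x_u-x_v}.\]
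By \eqref{eq:scale}, for some $\tau\in[-1,1]$ the last sum is at least
\[\xi:=\frac\Lambda{5120\,\beta\lceil\log n\rceil}.\]

\medskip\noindent\emph{Finding the weights.}
By Lemma~\ref{lem:hessian}(b), the sum remains at least $\xi/2$ if each coordinate of $z(\tau)$ is changed by at most $\xi/n^3$. The numbers $1/\xi$, $t$, and $\norm{z(\tau)}_\infty$ are bounded by a polynomial in $n$ and $\log\Delta$. We try both $x$ and $1-x$, all $O(\log n)$ possible values of $\delta$, both values of $a$, and all $\tau$ in a grid of spacing at most $\xi/(4tn^3)$. For each choice we approximate the numbers $e^{z_v(\tau)}$ by positive rationals within a factor $e^{\xi/(2n^3)}$, and compute the resulting rational overlap weights. We output the weights that maximize $\sum_{\{u,v\}}w_{uv}\abs{x_u-x_v}$. This maximum is at least $\xi/2$, and the bound on cuts is Corollary~\ref{cor:singletons}.
\end{proof}

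\begin{theorem}\label{thm:small}
Let $(I\mid A)$ be an integer matrix with $n$ columns and entries of absolute value at most $\Delta\ge1$, and let $\mathcal P$ be a partition of its columns into at least two parts. Given an integer $k\ge1$, in deterministic polynomial time we can find a branch-decomposition of $(M(I\mid A),\mathcal P)$ of width $O(k\log^2n\log(n\Delta))$ or decide that its branch-width exceeds $k$.
\end{theorem}
\begin{proof}
Let $N_0=c_2k\lceil\log n\rceil^2\lceil\log(n\Delta)\rceil$, where $c_2\ge4$ is a sufficiently large absolute integer constant. By Proposition~\ref{prop:reduction}, it suffices to solve \textsc{Separation}$(k,N_0)$.

Given $(d,R,C)$, let $\rho=d(R,C)$ and $x_v=\min(1,d(v,R)/\rho)$. Then $x$ is $0$ on $R$, is $1$ on $C$, and is constant on each part. Moreover $d(u,v)\ge\rho\abs{x_u-x_v}$ for all $u,v$. For $0\le\tau<1$, the set $Y_\tau=\{v:x_v\le\tau\}$ is a union of parts with $R\subseteq Y_\tau\subseteq E\setminus C$. There are at most $n$ such sets, and if one has $\lambda_M(Y_\tau)<N$, then we output it.

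Otherwise Proposition~\ref{prop:chain} applies with $\Lambda\ge N\ge N_0$. For the weights it provides, the inequality $\sum_{\{u,v\}}w_{uv}\,d(u,v)\le k$ is $k$-valid. Since $\rho\ge1/(63\log(8n))$, the given pseudometric satisfies
\[\sum_{\{u,v\}}w_{uv}\,d(u,v)\ge\rho\sum_{\{u,v\}}w_{uv}\abs{x_u-x_v}=\Omega\Bigl(\frac{N_0}{\log^2n\,\log(n\Delta)}\Bigr).\]
This exceeds $k$ when $c_2$ is large enough, and we output the inequality.
\end{proof}

\section{Rank-width, path-width, and other fields}\label{sec:applications}

Let $A$ be the adjacency matrix of a graph on $V$. Its rank-decompositions over a field, and its rank-width over that field, are the branch-decompositions and the branch-width of the function $X\mapsto\rk A[X,V\setminus X]$.

\begin{corollary}\label{cor:rankwidth}
Given a graph on $n\ge2$ vertices of $\Q$-rank-width $k\ge1$, in polynomial time we can find a decomposition whose width over $\Q$ is at most
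\[k\cdot\min\bigl\{2^{O(\sqrt{\log 2k})},\,O(\log^3n)\bigr\}.\]
Given a graph of clique-width $k$, in polynomial time we can find a rank-decomposition over the binary field whose width satisfies the same bound.
\end{corollary}
\begin{proof}
We use the standard passage to a partitioned matroid, as in \cite{HO,CKO}. Partition the columns of $(I\mid A)$ into $n$ parts, the part of a vertex $v$ consisting of column $v$ of $I$ and column $v$ of $A$. Over $\Q$, the union of the parts of $X\subseteq V$ has rank $\abs X+\rk A[V\setminus X,X]$. Its connectivity is therefore $2\,\rk A[X,V\setminus X]$. Run the algorithms of Theorems~\ref{thm:main} and~\ref{thm:small} with parameters $1,2,\ldots$ until each returns a decomposition, which happens by the parameter $2k$. Keep the better of the two.

For the second statement, the $\Q$-rank-width of a graph is at most its clique-width~\cite{OSV}. Also, the binary rank of a $0$-$1$ matrix is at most its rational rank.
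\end{proof}

The \emph{path-width} of a matroid is the minimum, over all orderings of its elements, of the largest connectivity of an initial segment. A well-known conversion from trees to orderings gives the following.

\begin{corollary}\label{cor:pathwidth}
Given a matroid on $n\ge2$ elements represented over $\Q$ and an integer $k\ge1$, in polynomial time we can find an ordering of width $k\cdot2^{O(\sqrt{\log2k})}\log n$ or decide that the path-width exceeds $k$.
\end{corollary}
\begin{proof}
An ordering of width at most $k$ gives a branch-decomposition of width at most $k$ whose tree is a caterpillar. So by Theorem~\ref{thm:main} we may assume that we have a branch-decomposition of width $b\le k\cdot2^{c\sqrt{\log2k}}$. Root its tree at a new node subdividing an edge. List the leaves in depth-first order, always visiting the child with more leaves first.

The elements preceding a leaf $v$ form a disjoint union of leaf sets of subtrees, one for each time the path from the root to $v$ enters a second child. Each such step at least halves the number of leaves below the current node, so there are at most $\log n$ of them. By submodularity, every initial segment has connectivity at most $b\log n$.
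\end{proof}

Finally, we extend the main theorem to other fields of characteristic zero.

\begin{corollary}\label{cor:fields}
The conclusion of Theorem~\ref{thm:main} holds in the following settings.
\begin{enumerate}[label=\rm(\alph*)]
\item The matroid is represented over a fixed number field $\mathbb F$. Here the constant $c$ may depend on $\mathbb F$.
\item The matroid is represented by a matrix of multivariate integer polynomials, given as lists of monomials with exponents in unary. Here the algorithm is randomized and is correct with probability at least $3/4$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), let $D=[\mathbb F:\Q]$ and identify $\mathbb F^h$ with $\Q^{Dh}$. Replace each column by its $\mathbb F$-span, viewed as a rational subspace. This multiplies the connectivity function by $D$, so we can apply Theorem~\ref{thm:main} with parameter $Dk$.

For (b), let $n$ be the number of columns and let $D\ge1$ bound the total degrees of the entries. Substitute for the variables independent uniformly random integers between $1$ and $2^{n+2}nD$. Dependent sets remain dependent. Each of the at most $2^n$ independent sets has a nonzero subdeterminant of degree at most $nD$ as a witness. By the Schwartz--Zippel lemma~\cite{Schwartz}, all witnesses remain nonzero with probability at least $3/4$. In that case the resulting integer matrix, which has polynomial length, represents the same matroid.
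\end{proof}

\end{document}
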